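# The Worst-Case Height of Heilbronn-Type Triangles in High Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Call the smallest altitude of a triangle its height. Let $H_{n,d}$ be the largest $h$ for which some $n$ points in the $d$-dimensional unit cube span only triangles of height at least $h$. The pigeonhole principle gives $H_{n,d}=O(n^{-1/(d-1)})$, while the known constructions reach the order $n^{-2/(d-1)}$. We close this factor of two in the exponent asymptotically: $H_{n,d}\ge c_d\,n^{-1/(d-3\log d)}$ for every $d\ge10$. In discrete terms, one can select $c_dK^{d-3\log d}$ cells of the $d$-dimensional grid of side $K$ so that no line meets three of them. The previous exponent was $(d-1)/2$, and $d-1$ cannot be exceeded. We also improve the exponent in every dimension $d\ge3$. The main construction partitions the whole grid into such selections.

## 1 Introduction

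How far from collinear can all triples among $n$ points of the unit square be? There are two classical ways to measure this.

Heilbronn asked for the largest possible area $\Delta_n$ of the smallest triangle. Trivially $\Delta_n=O(1/n)$, and a construction of Erdős gives $\Delta_n\ge c/n^2$ [13]. Komlós, Pintz, and Szemerédi [9] gained a factor $\log n$, and a recent preprint [11] gains a very small power of $n$. The best published upper bound is $n^{-7/6+o(1)}$, by Cohen, Pohoata, and Zakharov [5]. Jiang, Li, and Vitányi [8] showed that the average case has order $1/n^3$.

Motzkin and Schmidt measured a triangle by its *height*, the smallest of its altitudes. Let $H_{n,d}$ be the maximum, over all $n$-point subsets of $[0,1]^d$, of the least height of a triangle. Collinear triples have height $0$. Motzkin and Schmidt conjectured that $H_{n,2}=o(1/n)$, and Beck [1] proved this bound for nearly uniform sets. Bhowmick and Gottwald [3] recently raised the lower bound to order $n^{-194/103}$.

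In both planar problems, the central question is whether the truth lies near the exponent $2$ of a random choice with deletion or near the exponent $1$ of the pigeonhole principle. In dimension $d$, the corresponding bounds for the area are $n^{-2/(d-1)}$ and $n^{-2/d}$, which are close together; see [10]. For the height they are
$$n^{-2/(d-1)}\qquad\text{and}\qquad n^{-1/(d-1)},$$
so the factor of two persists in every dimension.

Harmonic analysts know the height problem as the case $k=2$ of the *tube occupancy* problem: how many of the $K^d$ cells of a grid can be selected so that every line meets at most $k$ of them? There are at most $kK^{d-1}$. For fixed $k$, Carbery [4] obtained the order $K^{(d-1)(1-1/k)}$ by the probabilistic method. Demeter and Zhang [6] discuss the planar question, which Bourgain popularized. For $k=2$, Carbery's order $K^{(d-1)/2}$ is also attained by equally spaced points on a sphere. To our knowledge, no larger exponent was known for any $d\ge3$.

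**Results:** Logarithms are binary. Constants, including those in $O(\cdot)$, may depend on $d$ and on the parameters $m,r$ below, but never on $n$ or $K$. We show that in high dimension the pigeonhole exponent is essentially the true one:
$$c\,n^{-1/(d-3\log d)}\le H_{n,d}\le C\,n^{-1/(d-1)}\qquad(d\ge10).$$
The lower bound follows from Theorem 1, which colors the grid with $O(K^{3\log d})$ colors so that no line meets three cells of the same color.

If a line may meet four selected cells, the loss $3\log d$ drops to $O(\log\log d)$. If it may meet $2^{\log^*d}$, the loss is an absolute constant (Theorem 2). For a constant loss, Carbery's bound needs $k$ proportional to $d$. Theorem 3 improves the exponent $(d-1)/2$ in every dimension $d\ge3$; for example, $H_{n,3}\ge c\,n^{-5/6}$.

The method needs spare dimensions. It does not improve the bounds in the plane, either for heights or for Heilbronn's areas.

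**Technique:** The starting point is Behrend's observation [2] that a sphere carries many grid points and no collinear triple. This gives $cK^{d-2}$ points with no three *exactly* collinear. It does not exclude approximate collinearity, because a sphere of radius $K$ is flat to within a constant over a distance $\sqrt K$.

We therefore use spheres of many radii at once. To exclude thin triangles with side lengths in given ranges, it suffices to prescribe two short blocks of digits of one squared distance. The leading block keeps the two distant vertices in a thin shell. A lower block makes the short side almost tangent to that shell. The cost of these blocks, as a power of $K$, does not depend on $d$. Tangents to quadrics in many variables have been used to separate points from lines, with one line per point, by Hunter, Pohoata, Verstraëte, and Zhang [7] and by Pohoata [12]. Here all $\binom n2$ connecting lines must avoid all the other points.

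## 2 Heights and Convexity

The height of a triangle is the distance from its longest side to the opposite vertex.

**Lemma 1.** *If three points lie within distance $t$ of a line, then their height is at most $2t$.*

*Proof.* Order the points by their projections on the line. Some point of the segment joining the outer two has the same projection as the middle one. Both of these are within distance $t$ of that projection. ∎

**Lemma 2.** *Let $x,y,z\in\mathbb R^d$ be distinct points with $a=|y-z|\le|x-z|\le|x-y|=R$ and height $h\le a/2$. Let $F(p)=|p-o|^2$, where $|y-o|\le\rho$. If*
$$|F(x)-F(y)|\le R^2/4\qquad\text{and}\qquad|F(z)-F(y)|\le aR/16,\tag{1}$$
*then $h(2\rho+h)\ge aR/16$.*

*Proof.* Write $z=y+\mu(x-y)+w$ with $w$ perpendicular to $x-y$. The ordering of the sides gives $|w|=h$ and $0\le\mu\le1/2$. Also $\mu R\ge a-h\ge a/2$. Expanding the squares,
$$2\langle y-o,w\rangle+h^2=\mu(1-\mu)R^2-\mu\,[F(x)-F(y)]+[F(z)-F(y)].$$
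The left-hand side is at most $h(2\rho+h)$. By (1), the right-hand side is at least $\mu R^2/4-aR/16\ge aR/16$. ∎

## 3 Grid and Colors

The *grid* is $\{0,\dots,K-1\}^d$, and the *cell* of a grid point is the closed unit cube centered on it. A triangle is *thin* if its height is at most $\sqrt d$. By Lemma 1, if a line meets three cells, then their centers form a thin triangle.

To *combine* several colorings is to color each point by the list of its colors. The numbers of colors then multiply.

**Lemma 3.** *Let $0<A_0\le A_1$ and $0<R_0\le R_1$. There is a coloring of $\mathbb R^d$ with*
$$O\big((R_1/R_0)^3A_1/A_0\big)$$
*colors in which every monochromatic triangle with shortest side in $[A_0,A_1]$ and longest side in $[R_0,R_1]$ has height at least $A_0R_0/(48\sqrt d\,R_1)$. The implied constant depends only on $d$.*

*Proof.* Tile $\mathbb R^d$ by the cubes $R_1(v+[0,1)^d)$, $v\in\mathbb Z^d$. For $p$ in the cube with index $v$, put $F(p)=|p-R_1v|^2$. Set
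$$\rho=\sqrt d\,R_1,\qquad\tau=A_0R_0/16,\qquad Q=\lceil2\rho A_1/\tau\rceil+2.$$
The color of $p$ consists of three items:

1. the vector $v$ modulo $2$, with $2^d$ possible values;
2. the integer $\lfloor4F(p)/R_0^2\rfloor$, with $O((R_1/R_0)^2)$ possible values;
3. the residue of $\lfloor F(p)/\tau\rfloor$ modulo $Q$, with $Q=O(R_1A_1/(R_0A_0))$ possible values.

This gives the stated number of colors.

Take a monochromatic triangle as in the statement, and label it as in Lemma 2. Two points with the same first item that lie in different cubes are more than $R_1$ apart. Hence $x,y,z$ lie in one cube. They are within distance $\rho$ of its corner $o=R_1v$, and $F(p)=|p-o|^2$ at all three.

The second item gives $|F(x)-F(y)|<R_0^2/4\le R^2/4$.

For the short side,
$$|F(z)-F(y)|=|\langle z-y,\,z+y-2o\rangle|\le2\rho A_1.$$
So the integers $\lfloor F(z)/\tau\rfloor$ and $\lfloor F(y)/\tau\rfloor$ differ by less than $Q$. By the third item they are equal. Therefore $|F(z)-F(y)|<\tau\le aR/16$, and (1) holds.

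If $h>a/2$, the required bound is immediate. Otherwise Lemma 2 and $h\le\rho$ give $3\rho h\ge A_0R_0/16$. ∎

**Remark.** To guarantee a constant height, we can afford a ratio $R_1/R_0$ of about $A_0$. Thus shorter sides require more radii, but each radius costs fewer colors. The two effects cancel in the next lemma.

From now on, put $T=200d$.

**Lemma 4.** *Let $m\ge1$ be an integer, $B\ge1$, and $D=B^{4^m}$. There is a coloring of $\mathbb R^d$ with $O(D^{6m-2}B^2)$ colors in which no monochromatic triangle with all sides in $[TB/2,\,TD]$ is thin. The implied constant depends only on $d$ and $m$.*

*Proof.* For each $i=0,\dots,m-1$, put $A=B^{4^i}$ and $L=4^{m-i}$, so that $A^L=D$. For each $j=1,\dots,L-1$, take the coloring of Lemma 3 with
$$[A_0,A_1]=[TA/2,\;TA^4],\qquad[R_0,R_1]=[TA^j/2,\;TA^{j+1}].$$
It has $O(A^6)$ colors, and the height it guarantees is $T/(192\sqrt d)>\sqrt d$.

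Combine these colorings. For a fixed $i$ they contribute $O(A^{6(L-1)})=O((D/A)^6)$ colors. The total is therefore
$$O\Big(D^{6m}B^{-6(1+4+\dots+4^{m-1})}\Big)=O(D^{6m-2}B^2).$$

Now take a triangle with all sides in $[TB/2,TD]$. Its shortest side lies in $[TA/2,TA^4]$ for some $i$. Its longest side then lies in $[TA/2,TA^L]$, and hence in $[TA^j/2,TA^{j+1}]$ for some $j$. So one of the colorings applies to it. ∎

## 4 Lower Bound

The plan is to keep points of the same color far apart by using residue classes, and to cover all remaining side lengths with Lemma 4. Each increase of $m$ by one adds about $6$ to the exponent in Lemma 4, while it divides the exponent of the number of residue classes by $4$.

**Theorem 1.** *For every $d\ge2$, the grid can be colored with $O(K^{3\log d})$ colors so that no monochromatic triangle is thin. In particular, no line meets three cells of the same color.*

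*Proof.* If $d\le9$, then $3\log d\ge d$ and every point can have its own color. Let $d\ge10$. Choose $m\ge1$ such that $t=(d+2)/4^m$ lies in $(2,8]$, and put $D=K$ and $B=K^{4^{-m}}$.

Combine the coloring of Lemma 4 with the coloring of grid points by their residues modulo $\lceil TB\rceil$. Any two grid points of the same color have their distance in $[TB,TK]$. Hence no monochromatic triangle is thin.

The number of colors is $O(B^d\cdot K^{6m-2}B^2)=O(K^e)$, where
$$e=t+6m-2=3\log(d+2)-2-(3\log t-t).$$
The function $3\log t-t$ is concave and equals $1$ at $t=2$ and at $t=8$. Therefore $e\le3\log(d+2)-3\le3\log d$. ∎

**Corollary 1.** *Every set of $M$ cells of the grid has a subset of at least $cMK^{-3\log d}$ cells no three of which meet a common line. For $d\ge10$,*
$$H_{n,d}\ge c\,n^{-1/(d-3\log d)}.$$

*Proof.* For the first assertion, take the most frequent color. For the second, choose $K=O(n^{1/(d-3\log d)})$ so large that some color class of the whole grid has at least $n$ points, and scale by $1/K$. ∎

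Most of the colors in Theorem 1 are spent on triangles with one side much shorter than the others. If a line may meet a few more cells, many of these triangles can be tolerated. Put
$$\log^{(1)}d=\max\{1,\log d\},\qquad\log^{(r+1)}d=\max\{1,\log(\log^{(r)}d)\},$$
and let $\log^*d$ be the least $r\ge1$ with $\log^{(r)}d=1$.

**Theorem 2.** *For all $d\ge2$ and $r\ge1$, the grid can be colored with $O(K^{40\log^{(r)}d})$ colors so that no line meets more than $2^r$ cells of the same color.*

*Proof.* We may assume $d>40$. Let $q_r$ be the least power of $4$ that is at least $d$. For $j=r-1,\dots,1$, let $q_j$ be the least power of $4$ that is at least $(\log q_{j+1})^2$. Put $q_0=1$. Since $16<(\log q)^2\le q$ for $q\ge64$, we have
$$64\le q_1\le\dots\le q_r.$$

Put $D_j=K^{1/q_j}$. For every $j<r$ with $q_j<q_{j+1}$, take the coloring of Lemma 4 with $D=D_j$, $B=D_{j+1}$, and $4^m=q_{j+1}/q_j$. Combine these with the coloring by residues modulo $\lceil TD_r\rceil$.

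**Claim 1.** *There are $O(K^{40\log^{(r)}d})$ colors.*

The residues contribute $d/q_r\le1$ to the exponent of $K$. The coloring with index $j$ contributes at most $6m/q_j\le3(\log q_{j+1})/q_j$. For $j\ge1$ this is at most $3/\sqrt{q_j}$. The values $q_j$ used with $j\ge1$ are distinct powers of $4$, all at least $64$, so these terms sum to less than $1$. The total exponent is thus at most $3\log q_1+2$.

We have $\log q_r\le\log d+2$ and $\log q_j\le2\log\log q_{j+1}+2$. Also $2\log(12\lambda)+2\le12\max\{1,\log\lambda\}$ for $\lambda\ge1$. By induction, $\log q_{r+1-i}\le12\log^{(i)}d$ for $1\le i\le r$. The case $i=r$ proves the claim.

Now fix a line and a color. Let $S$ be the set of grid points of that color whose cells meet the line.

**Claim 2.** *For $j<r$, every subset of $S$ of diameter less than $TD_j$ is a union of at most two sets of diameter less than $TD_{j+1}$.*

This is trivial if $q_j=q_{j+1}$. Otherwise, choose in the subset a maximal family of points with mutual distances at least $TD_{j+1}/2$. Every triangle in $S$ is thin, so by Lemma 4 the family has at most two members. The open balls of radius $TD_{j+1}/2$ around them cover the subset. This proves the claim.

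The set $S$ has diameter less than $TD_0$. Applying Claim 2 repeatedly, we cover it by $2^r$ sets of diameter less than $TD_r$. Because of the residue condition, each of these contains at most one point. ∎

**Corollary 2.** *For every $d\ge2$, one can select at least $cK^{d-40}$ cells so that no line meets more than $2^{\log^*d}$ of them.*

In low dimension it is better to use a single convex surface and to remove the remaining thin triangles by deletion. The gain over the usual deletion argument comes from imposing a minimum spacing in advance.

**Theorem 3.** *Let $d\ge3$ and $s=(d-1)(2d-3)/(3d-4)$. Then $s>(d-1)/2$ and $H_{n,d}\ge c\,n^{-1/s}$.*

*Proof.* The inequality for $s$ is equivalent to $d>2$. Put $k=d-1\ge2$, and let $2\le a\le K/4$. The cube $[0,K]^k$ contains $n'=\lfloor K/(2a)\rfloor^k$ cubes of side $a$ at mutual distance at least $a$. Choose one point uniformly from each, independently. Lift every chosen point $p$ to
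$$\hat p=(p,\,|p|^2/K)\in[0,kK]^d.$$

Suppose three lifted points have height at most $1$. They can be named so that, for some $0\le\mu\le1/2$,
$$|\hat z-(1-\mu)\hat y-\mu\hat x|\le1.\tag{2}$$
Put $u=(1-\mu)y+\mu x$ and $R=|x-y|$. The first $k$ coordinates of (2) give $|z-u|\le1$, and hence $|z|^2=|u|^2+O(K)$. The last coordinate then gives
$$\mu(1-\mu)R^2=(1-\mu)|y|^2+\mu|x|^2-|u|^2=O(K).$$
Thus $\mu R\le C_1K/R$ for a constant $C_1$. On the other hand, $\mu R\ge|z-y|-1\ge a/2$. Two facts follow:

- $R\le2C_1K/a$;
- given $x$ and $y$, the point $z$ is within distance $1$ of a fixed segment of length $C_1K/R$.

Since $R\le\sqrt k\,K$, the region available to $z$ has volume $O(K/R)$.

The chosen points are independent, and their densities sum to at most $a^{-k}$ everywhere. So the expected number of triples of height at most $1$ is
$$O\Big(n'a^{-2k}\int_{|v|\le2C_1K/a}\frac K{|v|}\,dv\Big)=O(n'K^ka^{1-3k}).$$
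The integral is over $\mathbb R^k$ and converges because $k\ge2$.

Take $a=C_2K^{k/(3k-1)}$, with $C_2$ a large constant and $K$ large. The expectation is then at most $n'/2$. Fix an outcome with at most this many such triples, and delete one point from each. At least $n'/2\ge cK^{k(2k-1)/(3k-1)}=cK^s$ points remain, and all their triangles have height greater than $1$. Scaling by $1/(kK)$ proves the theorem for large $n$. Decreasing $c$ covers the remaining $n$. ∎

## 5 Upper Bound

For completeness we prove the standard upper bound.

**Lemma 5.** *For every $d\ge2$ we have $H_{n,d}=O(n^{-1/(d-1)})$.*

*Proof.* Let $q$ be the largest integer with $2q^{d-1}<n$. Cut the unit cube into $q^{d-1}$ parallel columns whose cross-sections have side $1/q$. Some column contains three of the points. They lie within distance $\sqrt d/(2q)$ of its axis, so by Lemma 1 their height is at most $\sqrt d/q$. ∎

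Together with Corollary 1, this determines the exponent asymptotically.

**Corollary 3.** *For every $d\ge10$,*
$$d-3\log d\;\le\;\liminf_{n\to\infty}\frac{\log n}{\log(1/H_{n,d})}\;\le\;\limsup_{n\to\infty}\frac{\log n}{\log(1/H_{n,d})}\;\le\;d-1.$$

**Remark.** The color classes in Theorem 1 look different near different points, and some such feature is necessary. Suppose a selection in the grid of side $K=q^2$ consists of translates of one pattern. That is, it has the form $qX+Y$ with $X,Y\subseteq\{0,\dots,q-1\}^d$. If $|X||Y|>(2q)^d$, then $x+y=x'+y'$ for two different pairs in $X\times Y$. The three distinct points $qx+y$, $qx+y'$, $qx'+y$ are then collinear. So a selection of this form without collinear triples has at most $2^dK^{d/2}$ points.

We do not know whether the term $3\log d$ can be replaced by a constant.
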